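\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\title{Transport coefficients as horizon residues, and non-renormalization at extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the shear viscosity, bulk viscosity and conductivities of a charged black brane are determined by equilibrium horizon data in any parity-even covariant theory of gravity, abelian gauge fields and neutral scalars, whatever the number of derivatives. Each coefficient is the horizon residue of the lagrangian evaluated on a known deformation of the background, so no fluctuation equation has to be solved. We obtain a closed Wald-like formula that allows covariant derivatives of curvatures, an explicit formula for the conductivity at finite density, and an all-orders version of the Eling--Oz formula. The uncorrected Eling--Oz formula is shown to be exact for curvature and field strength corrections that preserve the area law, including scalar-coupled Gauss--Bonnet gravity. At extremality we prove Paulos's conjecture that the current has protected dimension two in the $AdS_2$ region, and we determine the coefficient of the resulting $\omega^2$ conductivity to all orders.
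\end{abstract}

\section{Introduction}

Gauge-gravity duality \cite{Maldacena} turns the computation of transport coefficients in a strongly coupled plasma into a problem about waves falling into a black brane \cite{SonStarinets}. Corrections to the limit of infinite coupling and infinitely many colours appear in the bulk as higher derivative terms. They remove the universality of $\eta/s=1/4\pi$ \cite{KSS}, and they are needed if $\eta/s$ is to depend on temperature. One would like to know how much of the simplicity of the two derivative theory survives them.

For a massless bulk field the low frequency response does not flow between the horizon and the boundary \cite{IqbalLiu}. Building on this and on \cite{Brustein,Banerjee,MPS}, Paulos \cite{Paulos} showed that the associated transport coefficient is the residue of a pole of the off-shell lagrangian at the horizon. He derived Wald-like formulae for the shear viscosity, in theories without derivatives of curvatures, and for the conductivity of neutral branes. His method requires that the perturbation enter the action only through its derivatives. This excludes the bulk viscosity and the conductivity at finite density, where the flow is non-trivial.

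In two derivative theories these coefficients are nevertheless given by equilibrium data. The bulk viscosity obeys the Eling--Oz formula \cite{ElingOz}, which can be derived from the symplectic current \cite{Donos} or by identifying the zero frequency fluctuation with a variation of the background \cite{Demircik}. The conductivity is a horizon coupling times $(Ts/(\epsilon+P))^2$ \cite{Jain,DGH}. With higher derivatives, the most general results we know are those of Buchel, Cremonini and collaborators \cite{BCE,Buchel,BCMT}. They use the conserved flux of \cite{GPR} and treat four derivative and Weyl$^4$ terms at first order, and Gauss--Bonnet terms at finite coupling. Their formulae for $\zeta$ and $\sigma$ are derived model by model, and contain the horizon values of fluctuations that must be found by solving radial equations. The Eling--Oz formula fails in general \cite{BCE}, and its validity was conjectured to be tied to the area law for the entropy \cite{Buchel}. Ma, He and Li \cite{MHL} recently confirmed it numerically for a scalar-dependent Gauss--Bonnet coupling, and left an analytic derivation as an open problem.

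In this paper we remove both the restriction to massless fields and the restriction to particular lagrangians. We combine the conserved flux with the idea of \cite{Donos,Demircik} that the zero frequency solutions are known from equilibrium. The new step is an identity, valid for any number of derivatives and for fields of any mass, between the flux through the horizon and the residue of the lagrangian. It gives all three first order coefficients through a single formula, equation \eqref{main}. From it we deduce the Wald-like formulae \eqref{euler} and \eqref{sigmaalg}, and the bulk viscosity formulae \eqref{EOall} and \eqref{EOalg}. The last of these settles the question raised in \cite{MHL}.

We also consider zero temperature. In Einstein--Maxwell theory the current couples to an operator of dimension two in the $AdS_2$ region, so that ${\rm Re}\,\sigma\propto\omega^2$ \cite{Edalati}. On the basis of examples, it was conjectured in \cite{Paulos} that higher derivative terms never change this dimension. We prove the conjecture, and we find the coefficient of $\omega^2$ together with its finite temperature completion, equation \eqref{extremal}.

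The paper is organized as follows. Section 2 describes the theories and states our assumptions. In section 3 we express the Green's functions as a conserved flux and identify the zero frequency solutions. Section 4 shows that the flux is a residue. Section 5 derives explicit formulae and compares them with the literature. Extremal backgrounds are treated in section 6, and we close with a discussion. Two technical points are dealt with in the appendices.

\section{General setup}

We consider a metric, abelian gauge fields $A^I$ and neutral scalars $\phi^\alpha$ in $d+1$ dimensions. We denote them collectively by $\Phi$ and write $n=d-1\ge2$. The lagrangian density is $\cL=\sqrt{-g}\,L$. Here $L$ is any smooth scalar built, without the Levi-Civita tensor, from the Riemann tensor, the field strengths, the scalars and finitely many of their covariant derivatives. We also allow formal series $L=L_0+\beta L_1+\beta^2L_2+\dots$ of such terms, with
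\begin{equation}
L_0=\frac{R}{16\pi G_N}-\frac14\mathcal N_{IJ}(\phi)F^I_{ab}F^{J\,ab}-\frac12k_{\alpha\beta}(\phi)\nabla_a\phi^\alpha\nabla^a\phi^\beta-\mathcal U(\phi)
\label{L0}
\end{equation}
and positive $\mathcal N$ and $k$. Statements ``to all orders'' refer to such series. The other statements also hold at finite coupling.

The equilibrium states are a smooth family of asymptotically AdS black branes,
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+b^2\,dx^idx^i,\qquad A^I=A^I_t(r)\,dt,\qquad \phi^\alpha=\phi^\alpha(r).
\label{bg}
\end{equation}
They are labelled by the Wald entropy density $s$ \cite{Wald} and the charge densities $\rho_I$, with the scalar sources held fixed. At the horizon $f=A^I_t=0$ and $f'=2\kappa=4\pi T$, and horizon values carry an index $h$. At the boundary $f/b^2\to1$ and $A^I_t\to\mu^I$. With $dr_*=dr/f$ we define
\begin{equation}
v=t+r_*,\qquad V=e^{\kappa v},\qquad U=e^{-\kappa(t-r_*)},\qquad z=UV .
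\end{equation}
Then $z$ is a smooth radial coordinate with a simple zero at the horizon, and $dt\,dz=dU\,dV/\kappa$. The future horizon is $U=0$, $V>0$. The background is smooth in $(U,V)$, including at the bifurcation surface $U=V=0$. We call a perturbation \emph{regular} if it is homogeneous, stationary and smooth at $U=V=0$.

Let $\gamma_{\mu\nu}$ be the boundary metric and $x\equiv x^1$. We turn on homogeneous sources $J^A$ proportional to $e^{-i\omega t}$,
\begin{equation}
\delta\gamma_{12}=J^\eta,\qquad \delta\gamma_{ij}=\frac2nJ^\zeta\delta_{ij},\qquad \delta A^I_x=J^I ,
\end{equation}
and write the response as $\delta\langle\mathcal O_A\rangle=G_{AB}J^B$. The Kubo formula
\begin{equation}
\xi_{AB}=\lim_{\omega\to0}\frac{G_{AB}-\overline{G_{BA}}}{2i\omega}
\label{kubo}
\end{equation}
gives $\eta$, $\zeta$ and the dissipative conductivity matrix $\sigma_{IJ}$ in the three channels. At finite density $\sigma_{IJ}$ is the finite part that accompanies the delta function at $\omega=0$.

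At $T>0$ we make three assumptions. They express that the dual is a normal fluid described by the usual dictionary, and they exclude critical points and Goldstone modes.
\begin{itemize}
\item[(H1)] The boundary contribution to the on-shell variation of the renormalized action is $\int\langle\mathcal O\rangle\,\delta J$. The one point functions obey the diffeomorphism and gauge Ward identities. In equilibrium $d\epsilon=Tds+\mu^Id\rho_I$ and $w\equiv\epsilon+P=Ts+\mu^I\rho_I$.
\item[(H2)] There are no accidental zero modes. A homogeneous stationary linearized solution, smooth on the future horizon and obeying the boundary conditions without scalar sources, is a variation of $(s,\rho_I)$ plus a diffeomorphism and a gauge transformation. The parameters of the latter are functions of $r$ plus terms linear in $(v,x^i)$.
\item[(H3)] The hydrodynamic limit exists. In some gauge the infalling solution with given sources is $e^{-i\omega v}X_\omega(r)$, with $X_\omega$ smooth on the future horizon. Moreover $X_\omega$, its radial derivatives and its boundary data are continuous at $\omega=0$.
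\end{itemize}

\section{Retarded Green's functions at low frequency}

\subsection{The conserved flux}

Write $\delta\cL=E\cdot\delta\Phi+\partial_a\Theta^a(\delta\Phi)$, and let $\mathcal P$ be the linearization of $E$ around the background. Since two variations of $\cL$ commute, any two perturbations satisfy
\begin{equation}
\psi_1\cdot\mathcal P\psi_2-\psi_2\cdot\mathcal P\psi_1=\partial_a\Omega^a(\psi_1,\psi_2),\qquad
\Omega^a=\delta_1\Theta^a(\psi_2)-\delta_2\Theta^a(\psi_1),
\end{equation}
where $\Omega$ is the symplectic current \cite{IyerWald}. For homogeneous perturbations of the same real frequency, $W(\psi_1,\psi_2)\equiv\Omega^r(\bar\psi_1,\psi_2)$ is independent of time, and
\begin{equation}
\bar\psi_1\cdot\mathcal P\psi_2-\psi_2\cdot\mathcal P\bar\psi_1=\partial_rW(\psi_1,\psi_2).
\label{green}
\end{equation}
This identity holds off shell, so it determines $W$ uniquely as a local expression. It takes the same form in any radial coordinate.

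On solutions $W$ is constant in $r$. It is also gauge invariant. Indeed, let $\psi_1$ be pure gauge. We can multiply its parameter by a function of $r$ that equals one near a given radius and zero near another. The result is still a solution, so $W$ vanishes at the given radius as well.

Now let $\psi_A$ be the infalling solution with unit source $J^A$. By (H1), at the boundary $\Theta^r$ equals $\langle\mathcal O\rangle\,\delta J$ up to the variation of a boundary term and a total time derivative. The first of these cancels in the antisymmetrization and the second drops out of a time independent expression. Hence
\begin{equation}
W(\psi_A,\psi_B)=\overline{G_{BA}}-G_{AB}.
\label{WG}
\end{equation}
Homogeneous values of $\delta\gamma_{t\mu}$ and $\delta A^I_t$ are pure gauge at $\omega\ne0$. We may therefore allow them to be non-zero without affecting \eqref{WG}.

\subsection{The zero frequency solutions}

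We first fix how different branes are compared. Let $\tau=\kappa t$, and let $\varrho$ be the proper distance from the horizon. Then
\begin{equation}
ds^2=-N^2d\tau^2+d\varrho^2+b^2dx^idx^i,\qquad N=\varrho+O(\varrho^3),\qquad A^I_\tau=O(\varrho^2).
\label{proper}
\end{equation}
Derivatives with respect to $s$ and $\rho_I$ are taken at fixed $\tau$ and at a fixed radial coordinate. We choose this coordinate to be $\varrho$ near the horizon and of Fefferman--Graham type near the boundary. The whole family is smooth in the coordinates $\varrho e^{\pm\tau}$, so these derivatives are regular perturbations. We will need the combination
\begin{equation}
D=s\frac{\partial}{\partial s}+\rho_I\frac{\partial}{\partial\rho_I}.
\end{equation}

The limit $X_0$ in (H3) is a stationary solution, so (H2) applies to it. Part of it may be generated by parameters that depend only on $r$, by $v\partial_v$ or $v\partial_i$, or by the gauge parameter $\Lambda^I=v$. Each of these is the limit of a gauge transformation of frequency $\omega$ (see appendix A). We subtract that transformation from $X_\omega$, which changes neither $W$ nor the sources.

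What remains of $X_0$ is a combination of a change of $(s,\rho_I)$, a linear transformation of the $x^i$, a shift $t\to t+\alpha_ix^i$ and a constant $\delta A^I_i$. The sources fix the linear transformation and the boundary value of $\delta A^I_i$. The other coefficients follow from the Ward identities, which state that the quantities
\begin{equation}
\delta\rho_I+\rho_IJ^\zeta,\qquad \delta\epsilon+wJ^\zeta,\qquad \delta T^t{}_i+\rho_I\,\delta A^I_i
\label{ward}
\end{equation}
are constant in time. They therefore vanish for $\omega\neq0$, and by continuity also for $X_0$. The first two conditions, together with the first law, give $\delta\rho_I=-\rho_IJ^\zeta$ and $\delta s=-sJ^\zeta$. The shift of $t$ produces $\delta g_{ti}=-\alpha_if$ and $\delta A^I_i=\alpha_iA^I_t$. It leaves the fluid velocity along $\partial_t$, so $\delta T^t{}_i=w\,\delta\gamma_{ti}=-w\alpha_i$. The third condition then gives $\alpha_x=\rho_IJ^I/w$, with the other $\alpha_i$ zero.

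We conclude that $X_0=J^AZ_A$, where
\begin{align}
Z_\eta:&\quad \delta g_{12}=b^2,\label{Zeta}\\
Z_\zeta:&\quad \delta\Phi=\tfrac1n\pounds_{x^i\partial_i}\Phi-D\Phi,\label{Zzeta}\\
Z_I:&\quad \delta A^J_x=\delta^J_I+\frac{\rho_I}{w}\,(A^J_t-\mu^J),\qquad \delta g_{tx}=-\frac{\rho_I}{w}\,f .\label{ZI}
\end{align}
All of these are regular, because $z\,dt=(UdV-VdU)/2\kappa$ is smooth. Note that the order of the field equations played no role.

\subsection{Near horizon behaviour}

Infalling boundary conditions only require smoothness on the future horizon. A stationary perturbation with this property fails to be regular only if it changes the position, surface gravity, velocity or electric potential of the horizon. We show in appendix A that these changes can be removed by a gauge transformation that vanishes as $\omega\to0$. The infalling solutions can therefore be written as
\begin{equation}
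\psi_A=V^{\nu}X_{A,\omega},\qquad \nu=-\frac{i\omega}{\kappa},\qquad X_{A,\omega}\ \text{regular},\qquad \lim_{\omega\to0}X_{A,\omega}=Z_A .
\label{infall}
\end{equation}

\section{Transport coefficients as poles at the horizon}

\subsection{The residue of the lagrangian}

Let $X$ and $Y$ be any two regular perturbations, not necessarily solutions. We evaluate the lagrangian density on the oscillating configuration that they define,
\begin{equation}
H_{XY}(\omega;r)=\frac{\partial^2}{\partial\varepsilon_1\partial\varepsilon_2}\,
\cL\big[\Phi+\varepsilon_1e^{i\omega t}X+\varepsilon_2e^{-i\omega t}Y\big]\Big|_{\varepsilon=0}.
\end{equation}
This is independent of $t$, polynomial in $\omega$, and has a pole of finite order at the horizon. We define
\begin{equation}
K(X,Y)=4\pi T\lim_{\omega\to0}\frac1{\omega^2}\Res_{r=r_h}\big[H_{XY}(\omega;r)\,dr\big].
\label{Kdef}
\end{equation}
The residue of a one-form does not depend on the radial coordinate, and total derivatives do not contribute to it. Since $H_{XY}(\omega)=H_{YX}(-\omega)$, the form $K$ is symmetric.

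To see that the limit exists, consider the operator $\lambda\mapsto X\cdot\mathcal P(\lambda Y)$ on functions $\lambda(U,V)$. As a density with respect to $dt\,dz$ it has the form
\begin{equation}
X\cdot\mathcal P(\lambda Y)=\kappa\sum_{j,k\ge0}C_{jk}(U,V)\,\partial_U^j\partial_V^k\lambda .
\label{Cjk}
\end{equation}
The sum is finite, and the $C_{jk}$ are smooth at $U=V=0$ because $X$, $Y$ and the background are. Time translations act as boosts of $(U,V)$. The Taylor series of $C_{jk}$ therefore contains only the monomials $U^{j+m}V^{k+m}$ with $m\ge-\min(j,k)$. This is the boost weight argument familiar from \cite{IyerWald,Wall}. It follows that
\begin{equation}
F_{XY}(p,q;z)\equiv U^{-p}V^{-q}\,X\cdot\mathcal P(U^pV^qY)
\end{equation}
has a Laurent expansion in $z$, and that only terms with $j,k\geq1$ contribute to its poles. With $(p)_j=p(p-1)\cdots(p-j+1)$ we find
\begin{equation}
\Res_{z=0}F_{XY}\,dz=\kappa\sum_{j,k\ge1}\frac{(p)_j\,(q)_k}{(j-1)!\,(k-1)!}\,\partial_U^{j-1}\partial_V^{k-1}C_{jk}\Big|_{U=V=0}\equiv p\,q\;c_{XY}(p,q),
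\label{cdef}
\end{equation}
where $c_{XY}$ is a polynomial.

Now $e^{-i\omega t}=U^pV^q$ with $p=-q=i\omega/2\kappa$. For these values $H_{XY}$ and $F_{XY}$ differ by a total radial derivative. Since $pq=\omega^2/4\kappa^2$, we obtain
\begin{equation}
K(X,Y)=\frac{c_{XY}(0,0)}{2\kappa}.
\label{Kc}
\end{equation}

\subsection{The flux through the horizon}

The same polynomial determines the flux. We apply \eqref{green}, in the coordinate $z$, to the off-shell pair
\begin{equation}
\psi_1=V^\nu X,\qquad \psi_2=z^{\varepsilon}V^\nu Y ,
\end{equation}
where $\nu$ is imaginary and $\varepsilon$ is an auxiliary parameter. This gives
\begin{equation}
z^\varepsilon\big[F_{\bar XY}(\varepsilon,\nu+\varepsilon;z)-F_{Y\bar X}(0,\bar\nu;z)\big]=\partial_zW .
\label{aux}
\end{equation}
The second term in the bracket has no pole, because $(0)_j=0$ for $j\ge1$. Since $W$ is a local expression, it has an expansion $W=z^\varepsilon\sum_mW_m(\varepsilon)z^m$ with coefficients that are polynomial in $\varepsilon$. Comparing the coefficients of $z^{\varepsilon-1}$ in \eqref{aux} yields
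\begin{equation}
\varepsilon\,W_0(\varepsilon)=\varepsilon\,(\nu+\varepsilon)\,c_{\bar XY}(\varepsilon,\nu+\varepsilon).
\end{equation}
We divide by $\varepsilon$ and set $\varepsilon=0$. Both perturbations are then smooth on the future horizon, so $W$ has no pole and its horizon value is $W_0(0)$. Thus, at any frequency,
\begin{equation}
W(V^\nu X,V^\nu Y)\Big|_{z=0}=\nu\,c_{\bar XY}(0,\nu).
\label{flux}
\end{equation}

We now insert the solutions \eqref{infall}. The polynomial $c$ depends continuously on finitely many derivatives of its arguments. Using \eqref{Kc} we get $W(\psi_A,\psi_B)=-2i\omega K(Z_A,Z_B)+o(\omega)$. Together with \eqref{kubo} and \eqref{WG}, this proves our main result:
\begin{equation}
\boxed{\ \eta=K(Z_\eta,Z_\eta),\qquad \zeta=K(Z_\zeta,Z_\zeta),\qquad \sigma_{IJ}=K(Z_I,Z_J).\ }
\label{main}
\end{equation}
The right hand sides involve only thermodynamic quantities and finitely many horizon derivatives of the equilibrium solutions. For $\eta$, and for $\sigma$ at zero density, \eqref{main} is the ``time formula'' of \cite{Paulos}. The other cases lie outside that method.

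\section{Wald-like formulae}

\subsection{Arbitrary lagrangians}

The residue can be evaluated once and for all. In \eqref{cdef} we have $(p)_j=(-1)^{j-1}(j-1)!\,p+O(p^2)$. Let $\mathcal E=X\cdot E[\Phi+\lambda Y]$, where $E$ is the Euler--Lagrange expression of $\cL$ in the coordinates $(U,V,x^i)$. The $C_{jk}$ are the derivatives of $\mathcal E$ with respect to $\partial_U^j\partial_V^k\lambda$ at $\lambda=0$. Equation \eqref{Kc} then becomes
\begin{equation}
K(X,Y)=\frac12\sum_{j,k\ge1}(-\partial_U)^{j-1}(-\partial_V)^{k-1}\,
\frac{\partial\mathcal E}{\partial(\partial_U^j\partial_V^k\lambda)}\bigg|_{\lambda=0,\ U=V=0}.
\label{euler}
\end{equation}
Wald's entropy is the Euler derivative of the lagrangian with respect to $R_{UVUV}$. In the same sense, a transport coefficient is one half of the Euler derivative of the field equation with respect to $\partial_U\partial_V\lambda$.

With $X=Y=Z_\eta$, equation \eqref{euler} is a closed formula for the shear viscosity with any number of covariant derivatives of curvatures and matter fields. In Einstein gravity $\mathcal E$ contains $b^n\partial_U\partial_V\lambda/8\pi G_N$, which gives $\eta=s/4\pi$. More generally, when the field equations are of second order only the term $j=k=1$ is present. In that case $K$ depends only on the values of $X$ and $Y$ at the bifurcation surface.

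\subsection{Conductivity}

The solution \eqref{ZI} can be written as $Z_I=m_I{}^J\hat Z_J$, where $m_I{}^J=\delta_I^J-\rho_I\mu^J/w$ and
\begin{equation}
\hat Z_J:\quad \delta A^K_x=\delta^K_J+\frac{\rho_J}{Ts}A^K_t,\qquad \delta g_{tx}=-\frac{\rho_J}{Ts}f .
\label{Zhat}
\end{equation}
This follows from $m_I{}^J\rho_J=\rho_ITs/w$. In the coordinates \eqref{proper}, $\hat Z_J$ involves only the local fields and the ratios $\rho_J/s$. For every lagrangian we therefore have
\begin{equation}
\sigma_{IJ}=m_I{}^Km_J{}^L\,\sigma^H_{KL},\qquad \sigma^H_{KL}\equiv K(\hat Z_K,\hat Z_L),
\label{sigmagen}
\end{equation}
where $\sigma^H$ is a local horizon quantity. For a single gauge field this reads $\sigma=\sigma^H(Ts/w)^2$.

We call a lagrangian \emph{algebraic} if it has the form $L(R_{abcd},F^I_{ab},\phi^\alpha,\nabla_a\phi^\alpha)$. Its field equations are in general of fourth order. For such a lagrangian the residue can be found by power counting in the static orthonormal frame, whose indices we denote by hats. In this frame each derivative or connection coefficient costs at most a factor $1/\varrho$, and $f\simeq\kappa^2\varrho^2$. If $H/\sqrt{-g}$ has at most a simple pole in $f$, then \eqref{Kdef} says that $K$ is $b_h^n$ times the coefficient of $\omega^2/f$.

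Take the perturbation $\lambda(t)\,a^J\hat Z_J$ with constant $a^J$. The frame components of $\delta g$ are $O(\varrho)$. The first variations of the curvature and the field strengths are then $O(1/\varrho)$, and their second variations are bounded. Only a product of two first variations can be of order $1/f$.

To find these variations, write $\delta g_{tx}=b^2B_t$ and $B=B_t\,dt$. Then $(dB)_{\hat r\hat t}=-4\pi\lambda\,\rho_Ja^J/(s\,b_h^2)+O(\varrho^2)$. Up to bounded terms, the only change in the curvature is the Kaluza--Klein term $\delta R_{\hat a\hat x\hat c\hat d}=-\frac b2\nabla_{\hat a}(dB)_{\hat c\hat d}$. The singular components are therefore
\begin{equation}
\delta F^J_{\hat t\hat x}=\mathsf e^J,\qquad \delta R_{\hat t\hat x\hat r\hat t}=\frac{2\pi}{s}\,\rho_J\,\mathsf e^J,
\label{direction}
\end{equation}
with $\mathsf e^J=a^J\dot\lambda/(b\sqrt f)$, together with those related to them by index symmetries. Let $L(\mathsf e)$ denote the lagrangian evaluated on the horizon values of its arguments, shifted by \eqref{direction}. We obtain, exactly in the couplings,
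\begin{equation}
\sigma^H_{IJ}=b_h^{\,n-2}\,\frac{\partial^2L(\mathsf e)}{\partial\mathsf e^I\,\partial\mathsf e^J}\bigg|_{\mathsf e=0}.
\label{sigmaalg}
\end{equation}
At zero density this reduces to the formula of \cite{Paulos} for lagrangians of this type. At finite density the electric field is accompanied by a curvature, in a proportion fixed by the charge per unit Wald entropy.

\subsection{Bulk viscosity}

We show in appendix B that, to all orders, the Taylor expansion of the background at the horizon is a function $\Phi(\phi_h,s,\rho)$ of the horizon scalars and the densities. A rescaling of the $x^i$ multiplies $s$ and $\rho_I$ by a common factor and leaves $\phi_h$ unchanged. Hence $\frac1n\pounds_{x^i\partial_i}\Phi$ equals $D\Phi$ taken at fixed $\phi_h$. In \eqref{Zzeta} this cancels all but the variation through $\phi_h$, so that $Z_\zeta=-D\phi_h^\alpha\,\partial\Phi/\partial\phi^\alpha_h$. We conclude that, to all orders and for any higher derivative terms,
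\begin{equation}
\frac{\zeta}{s}=\mathcal K_{\alpha\beta}(\phi_h,\rho/s)\,D\phi_h^\alpha\,D\phi_h^\beta,\qquad
\mathcal K_{\alpha\beta}=\frac1s\,K\!\left(\frac{\partial\Phi}{\partial\phi_h^\alpha},\frac{\partial\Phi}{\partial\phi_h^\beta}\right).
\label{EOall}
\end{equation}
The same rescaling shows that $\mathcal K$ depends on the densities only through $\rho_I/s$. The structure of the Eling--Oz formula thus survives all corrections. Only the metric $\mathcal K$ on the space of horizon scalars changes, and it can be computed without integrating any radial equation.

For algebraic lagrangians we can be more explicit. In the coordinates \eqref{proper}, $Z_\zeta$ has
\begin{equation}
\delta N=O(\varrho^3),\quad \delta A^I_\tau=O(\varrho^2),\quad \delta\phi^\alpha=-D\phi^\alpha_h+O(\varrho^2),\quad
\frac{\delta b_h}{b_h}=\frac1n\,D\log\frac{s}{b_h^n}.
\end{equation}
Suppose first that $\delta b_h=0$, which is the case if the entropy is a fixed multiple of the area. The frame components of $\delta g$ are then $O(\varrho^2)$, and all variations of the curvature and the field strengths are bounded. The only singular variation is $\delta\nabla_{\hat t}\phi^\alpha=\dot\lambda\,\delta\phi^\alpha/\sqrt f$. Therefore
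\begin{equation}
\zeta=b_h^n\,\mathcal G_{\alpha\beta}\,D\phi^\alpha_h\,D\phi^\beta_h,\qquad
\mathcal G_{\alpha\beta}=\frac{\partial^2L}{\partial(\nabla_{\hat t}\phi^\alpha)\,\partial(\nabla_{\hat t}\phi^\beta)}\bigg|_{h}.
\label{EOalg}
\end{equation}
This is exact in the couplings.

Equation \eqref{EOalg} also holds through first order in $\beta$ for every algebraic correction, whether or not the area law is preserved. To see this, write $Z_\zeta=Z'+\delta b_h\,Y$, where $Y$ is the perturbation $\delta b=1$. The previous argument applies to $K(Z',Z')$, and $\delta b_h=O(\beta)$. It remains to check that $K(Z',Y)$ vanishes in the theory \eqref{L0}. There it depends only on values at the bifurcation surface, where $Z'$ has only scalar components. The scalar equations contain no second derivatives of the metric, so \eqref{euler} gives zero.

Now consider the class
\begin{equation}
L=\tilde L(R_{abcd},F^I_{ab},\phi^\alpha)-\frac{1}{32\pi G_N}\sum_\alpha(\nabla\phi^\alpha)^2 ,
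\label{class}
\end{equation}
which contains all the models of \cite{BCE,Buchel,BCMT,MHL}. Here $\mathcal G_{\alpha\beta}=\delta_{\alpha\beta}/16\pi G_N$, and \eqref{EOalg} gives
\begin{equation}
s=\frac{b_h^n}{4G_N}\ \text{ along the family}\qquad\Longrightarrow\qquad
\frac\zeta s=\frac1{4\pi}\sum_\alpha(D\phi^\alpha_h)^2 ,
\label{EO}
\end{equation}
at finite coupling and any density. This proves the area law conjecture of \cite{Buchel} for the class \eqref{class}. It covers Gauss--Bonnet and higher Lovelock terms with arbitrary scalar couplings. Their contribution to the entropy is built from the intrinsic curvature of the horizon, which vanishes. In particular it explains the numerical result of \cite{MHL}.

If instead $s=(1+\beta\,\Xi)\,b_h^n/4G_N$, the right hand side of \eqref{EO} is multiplied by $1-\beta\,\Xi+O(\beta^2)$. At first order the area law is therefore also necessary, wherever $\zeta\neq0$. Outside the class \eqref{class} it is not sufficient: a term $F^2(\nabla\phi)^2$ preserves the area law but changes $\mathcal G$.

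\subsection{Comparison with previous results}

Model I of \cite{BCMT} is the five dimensional theory
\begin{align}
16\pi G_NL={}&R-\cV-\tfrac14\gamma F^2-\tfrac12\textstyle\sum_i(\nabla\phi_i)^2+\beta\big[\alpha_1R^2+\alpha_2R_{ab}R^{ab}+\alpha_3R_{abcd}R^{abcd}+\alpha_4RF^2\nonumber\\
&+\alpha_5R_{ab}F^{ac}F^b{}_c+\alpha_6R_{abcd}F^{ab}F^{cd}+\alpha_7R_{abcd}F^{ac}F^{bd}+\alpha_8(F^2)^2+\alpha_9F^4\big].
\end{align}
Here $\cV$, $\gamma$ and the $\alpha_k$ are functions of the scalars, and $\cV$ includes the cosmological constant. At zeroth order in $\beta$ the horizon data are
\begin{equation}
F_{\hat r\hat t}^2=\Big(\frac{4\pi\rho}{\gamma s}\Big)^2\equiv C,\qquad R^{\hat t}{}_{\hat t}=\frac{\cV-\gamma C}{3},\qquad
R_{\hat x\hat x}=-2R_{\hat t\hat x\hat t\hat x}=\frac{\cD}{3},\qquad \cD\equiv\cV+\frac{\gamma C}2 .
\end{equation}
The shift \eqref{direction} is $\delta R_{\hat t\hat x\hat r\hat t}=\delta R_{\hat r\hat x}=\frac12\gamma F_{\hat r\hat t}\,\mathsf e$. Differentiating each term twice, \eqref{sigmaalg} gives
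\begin{align}
\frac{16\pi G_N\,\sigma^H}{b_h}=\gamma+\beta\Big[&\gamma^2C(\alpha_2+4\alpha_3)+\frac{\gamma C}3(2\alpha_4+7\alpha_5+22\alpha_6+11\alpha_7)\nonumber\\
&+8C(2\alpha_8+\alpha_9)-\frac{\cV}{3}(20\alpha_4+4\alpha_5+4\alpha_6+2\alpha_7)\Big].
\end{align}
Once $b_h$ is traded for $s^{1/3}$, this agrees term by term with equation (2.5) of \cite{BCMT}, up to their normalization of the current. The horizon amplitude $a_0$, which they determine from a fluctuation equation, is simply $Ts/w$.

For the bulk viscosity we have
\begin{equation}
\zeta=\frac{b_h^3}{16\pi G_N}\sum_i(D\phi_{i,h})^2+O(\beta^2).
\label{zetaI}
\end{equation}
The result of \cite{BCMT} is written in terms of $z_i$, the horizon value of $\delta\phi_i-\phi_i'\,\delta b/b'$ for the source $J^\zeta=3/2$. The zeroth order equations give $b\,\phi_i'/b'=-3\cD_i/\cD$ at the horizon, with $\cD_i=\partial_i\cV-\frac12C\partial_i\gamma$. Since $\delta b_h/b_h=\beta D\Xi/3$, we have $z_i=-\frac32(D\phi_{i,h}-\beta\,\cD_i\,D\Xi/\cD)$. Thus \eqref{zetaI} is equivalent to
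\begin{equation}
9\pi\frac\zeta s=(1-\beta\,\Xi)\sum_iz_i^2+\frac{2\beta}{\cD}\Big(\sum_iz_i\cD_i\Big)\Big(\sum_jz_j\partial_j\Xi\Big),
\label{zform}
\end{equation}
where $\partial_j$ is taken at fixed $\rho/s$. The correction to the Wald entropy is
\begin{equation}
\Xi=\tfrac23\cV(5\alpha_1+\alpha_2-\alpha_3)-\tfrac13\gamma C(\alpha_1+2\alpha_2+7\alpha_3)-C(2\alpha_4+\alpha_5+2\alpha_6+\alpha_7).
\end{equation}
Substituting this into \eqref{zform} reproduces their equation (2.4). Similarly, $C=0$ and $\Xi=-5\cV^3/144$ reproduce the Weyl$^4$ result (1.8) of \cite{BCE}. Both expressions therefore reduce to \eqref{zetaI}.

\section{Extremal backgrounds}

We now consider a solution of the form $AdS_2\times\mathbb R^n$ with constant scalars,
\begin{equation}
ds^2=\ell^2\Big(-(y^2-\kappa^2)\,dt^2+\frac{dy^2}{y^2-\kappa^2}\Big)+b^2dx^idx^i,\qquad A^I=e^I(y-\kappa)\,dt ,
\label{throat}
\end{equation}
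where the $e^I$ are not all zero. All values $\kappa\ge0$ describe the same local geometry. Sen's entropy function \cite{Sen} is $s=2\pi(e^I\rho_I-\ell^2b^nL)$, and it is stationary with respect to $b$. Since $L$ does not depend on $b$, this gives $L=0$ and
\begin{equation}
s=2\pi e^I\rho_I .
\label{sen}
\end{equation}

\subsection{The protected dimension}

The homogeneous perturbations that carry a current along $x$ decouple from all others by symmetry. We parametrize them as
\begin{equation}
dx\to dx+B,\qquad A^I\to A^I+\chi^I(dx+B),\qquad dB=\cB\,dy\wedge dt ,
\end{equation}
where $\chi^I$ and $B$ are scalars and a one-form on $AdS_2$. In the frame containing $b(dx+B)$, the components of all covariant tensors depend on $B$ only through the scalar $\cB$. The quadratic action is therefore an $AdS_2$ invariant functional of the scalars $u=(\chi^I,\cB)$.

Any invariant differential operator on scalars is a polynomial in
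\begin{equation}
\Delta=\ell^2\Box=\partial_y(y^2-\kappa^2)\partial_y-\frac{\partial_t^2}{y^2-\kappa^2}.
\end{equation}
Indeed, its leading symbol is boost invariant and hence a power of the squared momentum, and one can subtract the corresponding power of $\Delta$ and repeat. Thus
\begin{equation}
S^{(2)}=\frac12\int dt\,dy\;u^TM(\Delta)\,u ,
\end{equation}
where $M$ is a symmetric matrix of polynomials that does not depend on $\kappa$. The field equations are $(Mu)_I=0$ and $d(Mu)_\cB=0$. For $\omega\ne0$ they reduce to $M(\Delta)u=0$. An eigenvalue $\Delta=\delta(\delta-1)$ corresponds to an operator of dimension $\delta$.

One solution is known in every theory. The coordinate change $t\to t+\alpha x$ produces a perturbation that does not depend on $x$, in the manner of the adiabatic modes of cosmology \cite{Weinberg}. For $\kappa=0$ and $\alpha=1$ it is $\chi^I=e^Iy$, $B=-\ell^2y^2dt/b^2$, that is,
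\begin{equation}
u=y\,u_0,\qquad u_0=\big(e^I,\,-2\ell^2/b^2\big).
\end{equation}
Since $\Delta y=2y$, we have $M(\Delta)u=y\,M(2)u_0$. As $y$ is not constant, the field equations force
\begin{equation}
M(2)\,u_0=0 .
\label{null}
\end{equation}
This is an algebraic statement about $M$. It implies that $u=\chi u_0$ solves the linearized equations whenever
\begin{equation}
\Delta\chi=2\chi ,
\label{mass}
\end{equation}
at any frequency and any $\kappa$. A mode of dimension $\delta=2$ therefore exists in every theory, even at finite coupling.

In perturbation theory we can determine the whole spectrum. Let there be $N_A$ gauge fields. For the lagrangian \eqref{L0}, the Kaluza--Klein reduction gives
\begin{equation}
M(\Delta)=\begin{pmatrix}b^{n-2}\mathcal N_{IJ}\,\Delta&\rho_I\\ \rho_J& b^{n+2}/(16\pi G_N\ell^2)\end{pmatrix},
\end{equation}
whose determinant has degree $N_A$. In any theory the action at $B=0$ depends on the $\chi^I$ only through their derivatives. The block $M_{IJ}$ is thus divisible by $\Delta$, and $\det M$ is divisible by $\Delta^{N_A-1}$. By \eqref{null} it is also divisible by $\Delta-2$. Hence
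\begin{equation}
\det M(\Delta)=\Delta^{N_A-1}(\Delta-2)\,\big[c_0+\beta c_1(\Delta)+\beta^2c_2(\Delta)+\dots\big],
\end{equation}
where $c_0$ is a non-zero constant and the $c_k$ are polynomials. The bracket is invertible as a series in $\beta$. To all orders there is therefore one mode with $\delta=2$, and the other $N_A-1$ have $\delta=1$.

For a single gauge field, multiplying $Mu=0$ by the adjugate of $M$ gives $(\Delta-2)u=0$. Then $M(2)u=0$, and $u$ is proportional to $u_0$ because $M(2)$ has rank one. So every perturbative solution with $\omega\neq0$ has the form $\chi u_0$, with $\chi$ obeying \eqref{mass}. At $\kappa=0$ this equation is
\begin{equation}
\chi''+\frac2y\chi'+\frac{\omega^2-2y^2}{y^4}\chi=0 .
\end{equation}
It is the equation that was conjectured in \cite{Paulos} to receive no corrections, and the conjecture is proved. The proof did not use (H1)--(H3).

\subsection{Conductivity with arbitrary corrections}

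We take a single gauge field and work to all orders in $\beta$. We assume that, as $T\to0$ at fixed $\mu\neq0$, the brane develops the throat \eqref{throat} in the usual way, with corrections that vanish as positive powers of $y$ and $T$. We let $\omega$ and $T$ tend to zero together, allowing $T=0$, and use matched asymptotic expansions as in \cite{FLMV}.

In the throat, the infalling solution of \eqref{mass} is
\begin{equation}
\chi=e^{-i\omega v}(y-i\omega),\qquad dv=dt+\frac{dy}{y^2-\kappa^2}.
\label{chisol}
\end{equation}
This is easily checked in ingoing coordinates, where $\Delta=\partial_y(y^2-\kappa^2)\partial_y+2\partial_v\partial_y$.

For $y\gg\omega,T$ the perturbation is, at leading order, a static solution on the extremal background obeying the momentum constraint in \eqref{ward}. In perturbation theory these solutions satisfy a second order equation for $\delta A_x$. By \eqref{mass} they behave as $y$ and $y^{-2}$ in the throat. The first one is known exactly. It is \eqref{ZI} at $T=0$, namely $\delta A_x=A_t/\mu$ and $\delta g_{tx}=-f/\mu$. It has unit source and tends to $y\,u_0/\mu$ in the throat.

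Up to a phase, \eqref{chisol} behaves as $y\,[1+O((\omega^2+\kappa^2)/y^2)]$ in the overlap region. The relative coefficient of the $y^{-2}$ solution therefore vanishes with $\omega$ and $T$, and this solution is negligible at the boundary. At leading order, the solution with unit source is thus $u=\chi u_0/\mu$ in the throat.

We evaluate its flux there. The flux associated with $\Delta$ is $j(\chi_1,\chi_2)=(y^2-\kappa^2)(\bar\chi_1\chi_2'-\bar\chi_1'\chi_2)$. That associated with $\Delta^k$ is $\sum_{m=0}^{k-1}j(\Delta^m\chi_1,\Delta^{k-1-m}\chi_2)$, which equals $k\,2^{k-1}j$ on solutions of \eqref{mass}. Passing from $B$ to $\cB$ adds only terms proportional to $(Mu)_\cB=0$. For \eqref{chisol} one finds $j(\chi,\chi)=-2i\omega(\omega^2+\kappa^2)$, so that
\begin{equation}
W(\chi u_0,\chi u_0)=-2i\omega\,(\omega^2+\kappa^2)\;u_0^TM'(2)\,u_0 .
\label{Wthroat}
\end{equation}

The last factor does not depend on $\omega$ or $\kappa$. We can identify it by taking $\omega\to0$ at fixed $\kappa>0$ in the geometry \eqref{throat}. Choosing $B\propto *d\chi$, the solution is smooth on the future horizon and tends to $\delta A_x=ey$, $\delta g_{tx}=-\ell^2(y^2-\kappa^2)$. By \eqref{sen} this is $e\kappa\,\hat Z$. Appendix A and equation \eqref{flux} then give $W=-2i\omega\,e^2\kappa^2\sigma^H+o(\omega)$. Hence $u_0^TM'(2)u_0=e^2\sigma^H$, where $\sigma^H$ is the horizon conductivity \eqref{sigmagen} of the throat.

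Finally we use \eqref{WG}, ${\rm Re}\,\sigma={\rm Im}\,G/\omega$ and $e=s/2\pi\rho$. For $0<\omega\ll\mu$ and $T\ll\mu$ we obtain
\begin{equation}
\boxed{\ {\rm Re}\,\sigma(\omega,T)=\sigma^H\Big(\frac{s}{\mu\rho}\Big)^2\Big(T^2+\frac{\omega^2}{4\pi^2}\Big)\big(1+o(1)\big).\ }
\label{extremal}
\end{equation}
The zero temperature conductivity scales as $\omega^2$ to all orders. Moreover, the ratio of the $\omega^2$ and $T^2$ coefficients is $1/4\pi^2$ in every theory. The corrections enter only through the thermodynamics and $\sigma^H$.

As an example, take $16\pi G_NL=R+12-\frac14F^2+\beta R_{abcd}R^{abcd}$ in five dimensions, the model studied at extremality in \cite{Paulos}. The Riemann squared term contains $8R_{\hat t\hat x\hat r\hat t}^2$, so \eqref{sigmaalg} gives
\begin{equation}
\sigma^H=\frac{b_h}{16\pi G_N}\Big(1+64\pi^2\beta\,\frac{\rho^2}{s^2}\Big).
\end{equation}

\section{Discussion}

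We have shown that, under the assumptions (H1)--(H3), first order dissipation is governed by a single bilinear form $K$ on regular deformations of the horizon. A non-trivial radial flow is no obstacle to a horizon formula. The flux does not flow, and the flow of the fields at zero frequency is fixed by symmetry and thermodynamics. Higher derivative terms affect only the equilibrium solution and the form $K$, which is given by the residue \eqref{Kdef} or by the Euler derivative \eqref{euler}.

The same mechanism explains the non-renormalization observed in \cite{Paulos}. The shift $t\to t+\alpha x$ determines the zero frequency solution at finite density. In an $AdS_2$ throat it is an eigenfunction of the laplacian, and this fixes the mass of the whole mode. With several gauge fields only one combination has dimension two, so an $\omega^2$ conductivity should not be expected for the others.

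We have not treated Chern--Simons terms, magnetic fields, charged condensates or broken translations. The identity \eqref{flux} uses only boost invariance and smoothness at the bifurcation surface, so we expect it to be useful in those cases once the zero frequency solutions are identified. Our results at extremality are classical, and do not apply at temperatures so low that quantum fluctuations of the throat become important. Second order coefficients involve the real part of the Green's function, which the flux does not determine.

\appendix
\section{Regularity at the bifurcation surface}

In ingoing coordinates the background metric is $-f\,dv^2+2\,dv\,dr+b^2dx^idx^i$. Consider a homogeneous stationary perturbation $(h_{ab},a^I_a,\delta\phi^\alpha)$ whose components are smooth functions of $r$ at the horizon. It is regular if and only if
\begin{equation}
h_{vv}=0,\qquad \partial_rh_{vv}+2\kappa h_{vr}=0,\qquad h_{vi}=0,\qquad a^I_v=0\qquad\text{at } r=r_h .
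\label{conds}
\end{equation}
The conditions are sufficient because $dr$, $f\,dv$ and $f\,dv^2-2\,dv\,dr$ are smooth at $U=V=0$. The first two conditions say that $h_{vv}+fh_{vr}=O(f^2)$, so the perturbation is a smooth combination of these tensors and the $dx^i$. Necessity follows by contracting a regular perturbation with $\partial_v=\kappa(V\partial_V-U\partial_U)$ and $\partial_r=z'V^{-1}\partial_U$. One uses that $h_{VV}=O(U^2)$ and $h_{UU}=O(V^2)$ by boost invariance.

Now consider the transformations with parameters
\begin{equation}
e^{-i\omega v}\partial_r,\qquad \frac{e^{-i\omega v}}{-i\omega}\,\partial_v,\qquad \frac{e^{-i\omega v}}{-i\omega}\,\partial_i,\qquad \Lambda^I=\frac{e^{-i\omega v}}{-i\omega},
\end{equation}
where the first is cut off away from the horizon. The background is invariant under $\partial_v$, $\partial_i$ and constant gauge transformations. The resulting perturbations therefore have the form $e^{-i\omega v}Y_k(\omega)$, with $Y_k$ polynomial in $\omega$. The $Y_k(0)$ are generated by $\partial_r$, $v\partial_v$, $v\partial_i$ and $\Lambda^I=v$, as used in section 3.2.

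On the $Y_k(0)$, the four quantities in \eqref{conds} take the values
\begin{equation}
(-2\kappa,\,*\,,0,\,*\,),\qquad (0,-2\kappa,0,0),\qquad (0,0,b_h^2,0),\qquad (0,0,0,1),
\end{equation}
where the starred entries are not needed. This matrix is triangular with non-zero diagonal, so it remains invertible for small $\omega$. There is then a unique combination $X_\omega+\sum_kc_k(\omega)Y_k(\omega)$ that obeys \eqref{conds}, and the $c_k$ are continuous at $\omega=0$. If $X_0$ is already regular then $c_k(0)=0$. This establishes \eqref{infall}.

\section{The expansion of the background at the horizon}

In the coordinates \eqref{proper}, expand $N/\varrho$, $b$, $\phi^\alpha$ and $E^I=\partial_\varrho A^I_\tau/N$ in powers of $\varrho^2$. Denote the coefficients of $\varrho^{2k}$ by $N_k$, $b_k$, $\phi^\alpha_k$ and $E^I_k$, with $N_0=1$. For the lagrangian \eqref{L0}, the trace-reversed $xx$ and $\tau\tau$ Einstein equations and the scalar equations express
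\begin{equation}
\frac{(N(b^n)')'}{Nb^n},\qquad \frac{(b^nN')'}{Nb^n},\qquad \frac{(Nb^n\phi^{\alpha\prime})'}{Nb^n}
\end{equation}
in terms of $\phi$, $E$ and terms quadratic in $\phi'$. At order $\varrho^{2k-2}$, with $k\geq1$, they determine
\begin{equation}
4k^2n\,\frac{b_k}{b_0},\qquad 2k(2k+1)N_k+2kn\,\frac{b_k}{b_0},\qquad 4k^2\phi^\alpha_k
\end{equation}
in terms of coefficients of lower index. Gauss's law $(b^n\mathcal N_{IJ}E^J)'=0$ then determines $E^I_k$. The whole expansion is thus a smooth function of $(b_h,\phi_h,E_h)$.

Higher derivative terms add to these equations covariant expressions that are smooth at the horizon and are multiplied by positive powers of $\beta$. At order $\beta^m$ they involve only finitely many coefficients of lower order in $\beta$. By induction on $m$ and $k$, the conclusion holds to all orders.

The Wald entropy density and the Gauss law charges are local functions of this expansion. At leading order they are $s=b_h^n/4G_N$ and $\rho_I=b_h^n\mathcal N_{IJ}E^J_h$. These relations can be inverted order by order, so we may use $(\phi_h,s,\rho)$ as the independent variables. At each order in $\beta$ the form $K$ involves only finitely many Taylor coefficients, so the convergence of the expansion in $\varrho$ is not needed in \eqref{EOall}.

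\end{document}
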